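\documentclass[10pt]{article}

\usepackage{tikz, float}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}

\begin{document}
\baselineskip = 15pt

\title{A Short Proof That Translational Tiling\\ with $7$ Polyominoes Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zhang proved in 2024 that no algorithm decides whether $7$ given polyominoes tile the plane by translation. Kim then lowered the number of tiles to $5$, and Stade to $4$. Each of these proofs builds a mechanism that carries the colors of Wang tiles from one place to another, and forces it by a case analysis. In this paper, we give a short proof that needs no such mechanism. Two long tiles are laid like bricks, a Wang tile is recorded in the horizontal displacement of a brick, and the matching rules follow from one equation between sums of powers of ten. The proof applies to $k$ simply connected polyominoes for every $k\geq 4$, and the only result it quotes is Berger's theorem.
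\end{abstract}

\section{Introduction}\label{sec_intro}

Both the undecidability and the aperiodicity of tilings were first found in a problem posed by Wang \cite{wang61}. By a \textit{Wang tile} we mean a quadruple of colors, thought of as painted on the north, east, south and west sides of a square. A \textit{Wang tiling} by a finite set $W$ of such tiles puts a member of $W$ at every point of $\mathbb{Z}^2$ so that neighboring tiles show the same color on the sides that face each other.

\begin{Theorem}[\cite{b66}]\label{thm_berger}
No algorithm decides whether a given finite set of Wang tiles admits a Wang tiling.
\end{Theorem}

Golomb \cite{g70} transferred this theorem to polyominoes by turning colors into bumps and dents, at the cost of one polyomino for each Wang tile. Ollinger \cite{o09} asked what happens when the number of polyominoes is prescribed.

\begin{Problem}[Translational Tiling with $k$ Polyominoes]\label{pro_main}
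Fix $k\geq 1$. The input is a set of $k$ polyominoes. Decide whether their translates can tile the plane.
\end{Problem}

Problem \ref{pro_main} is decidable for $k=1$ \cite{bn91,wl84}. Ollinger proved it undecidable for $k=11$. After several intermediate steps, Yang and Zhang \cite{yz7} reached $k=7$, and thereby obtained aperiodic sets smaller than Ammann's set of $8$ tiles \cite{ags92}. Kim \cite{k25} reached $k=5$. Stade \cite{s25} proved undecidability for translates of $4$ polygons, and reports the same bound for polyominoes \cite[Table 1]{s25}. If tiles may be disconnected, there are also constructions with $4$ tiles \cite{yz4} and with $3$ tiles \cite{tromino}. A recent summary can be found in \cite{dl26}.

Our contribution is a short proof of the following theorem. The case $k=7$ is the main theorem of \cite{yz7}, and the case $k=4$ equals Stade's bound.

\begin{Theorem}[Undecidability with Four or More Polyominoes]\label{thm_main}
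Problem \ref{pro_main} is undecidable for every $k\geq 4$, and in particular for $k=7$. This remains true if all the polyominoes are required to be simply connected.
\end{Theorem}

As usual, undecidability brings aperiodicity with it.

\begin{Corollary}[Aperiodicity with Four or More Polyominoes]\label{cor_main}
For every $k\geq 4$, some set of $k$ polyominoes admits translational tilings of the plane, none of which has a nonzero period.
\end{Corollary}

Several ingredients of the proof are borrowed. Choosing a Wang tile by sliding a long polyomino, and plugging unused dents with a small tooth, are ideas of Ollinger \cite{o09}. A small extra tile is used to implement matching rules in \cite{dl25,k25,s25}, and our keys and holes are a plain form of Kim's keys and locks. Our bars are a variant of the Wang bars of Jeandel and Rolin \cite{jr12}. The closest earlier work is Stade's, whose \textit{tiling schematics} also consist of rows of long blocks separated by gaps of variable length. He forces these from a weave of sticks by eleven rules, fills the gaps with two kinds of pieces, and moves the data through a cycle of row states.

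We use two kinds of blocks and only one kind of piece in the gaps. The point of this choice is that \textbf{it suffices to restrict the offset between two blocks that touch}. The permitted offsets are differences of powers of ten, a standard Sidon-set device. The four offsets around a gap must cancel, and this alone makes them describe a Wang tiling. Thus the linkers and connectors of \cite{yz7}, the wires and blades of \cite{k25}, and the weave, buckets and states of \cite{s25} are all unnecessary.

Section \ref{sec_proof} contains the construction and the proofs, and Section \ref{sec_conclu} discusses the remaining cases.

\section{Proof of the Main Results}\label{sec_proof}

From a nonempty finite set $W$ of Wang tiles we compute four polyominoes that tile the plane exactly when $W$ admits a Wang tiling. Redundant tiles are added at the end to reach any $k>4$.

\subsection{Building Blocks}

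We identify unit squares with points of $\mathbb{Z}^2$, and write $[a,b]$ for an interval of integers. A \textit{polyomino} is a finite edge-connected set of unit squares, and a \textit{tiling} is a partition of $\mathbb{Z}^2$ into translates of the given polyominoes. (Allowing real translations does not affect tileability, since such a tiling can be intersected with a generic translate of $\mathbb{Z}^2$.)

There are two building blocks, the \textit{core} $C$ and the \textit{tooth} $T$ of Figure \ref{fig_blocks}:
\begin{align*}
C&=\Big(\big([0,7]\times[0,2]\big)\cup\big([5,7]\times[3,4]\big)\cup\{(8,1),(5,5),(2,-1)\}\Big)\setminus\{(0,1),(5,0)\},\\
T&=\big([0,4]\times[3,4]\big)\setminus\{(2,4)\}.
\end{align*}
They are disjoint and have $31$ and $9$ squares. Their union is the rectangle $[0,7]\times[0,4]$ with the squares $(0,1)$, $(5,0)$, $(2,4)$ moved to $(8,1)$, $(5,5)$, $(2,-1)$. Each move is by a vector of the lattice $\Lambda=8\mathbb{Z}\times5\mathbb{Z}$. Hence the pieces $C+p$ and $T+p$ with $p\in\Lambda$ form a tiling, which we call \textit{standard}.

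\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.45]
\foreach \y/\xa/\xb in {-1/2/3,0/0/5,0/6/8,1/1/9,2/0/8,3/5/8,4/5/8,5/5/6}
{
\draw [fill=gray!20] (\xa,\y) rectangle (\xb,\y+1);
\draw (\xa,\y) grid (\xb,\y+1);
}
\foreach \y/\xa/\xb in {3/13/18,4/13/15,4/16/18}
{
\draw [fill=orange!30] (\xa,\y) rectangle (\xb,\y+1);
\draw (\xa,\y) grid (\xb,\y+1);
}
\node at (0.5,1.5) {\small 1}; \node at (8.5,1.5) {\small 1};
\node at (5.5,0.5) {\small 2}; \node at (5.5,5.5) {\small 2};
\node at (15.5,4.5) {\small 3}; \node at (2.5,-0.5) {\small 3};
\node at (4.5,-2) {core $C$}; \node at (15.5,2) {tooth $T$};
\end{tikzpicture}
\end{center}
\caption{The building blocks. A dent accepts only the bump with the same number.}\label{fig_blocks}
\end{figure}

\begin{Lemma}\label{lem_rigid}
Every tiling by $C$ and $T$ is a translate of the standard tiling.
\end{Lemma}

\begin{proof}
The dents $(0,1)$ and $(5,0)$ of $C$ and the dent $(2,4)$ of $T$ are enclosed on three sides. So a square that fills one of them has just one neighbor in its own piece, lying to the west, south or north, respectively. The tooth has no such squares, and the core has exactly one of each kind, namely $(8,1)$, $(5,5)$ and $(2,-1)$. Therefore a piece $C+p$ forces the pieces $C+p-(8,0)$ and $C+p-(0,5)$, and a piece $T+p$ forces the piece $C+p+(0,5)$.

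In particular some core $C+p$ occurs, and with it all the cores $C+p-(8i,5j)$ with $i,j\geq0$. These cover $31$ of the $40$ squares of every $8\times5$ rectangle far enough to the southwest. A core $C+p'$ with $p'\notin p+\Lambda$ would force a second, disjoint family of this kind, which is impossible as $31+31>40$. So all cores, and hence all teeth, are translated by vectors in $p+\Lambda$. They cover the plane, so every piece of this translate of the standard tiling is present.
\end{proof}

We now pass to a coarser square grid. Its \textit{cell} $(i,j)$ stands for the core $C+(8i,5j)$, and the side shared by the cells $(i,j)$ and $(i,j+1)$ stands for the tooth $T+(8i,5j)$, which touches both cores.

A \textit{bar} is a finite horizontal row of consecutive cells, in which some of the top and bottom sides of the cells are \textit{marked}. A \textit{bar tiling} is a partition of the cells into translates of given bars that obeys one rule:
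\begin{center}
\textit{no side is marked by both of the bars that share it.}
\end{center}
For a bar $B$, let $P(B)$ be the union of the cores of its cells and the teeth of its marked sides. This is a polyomino. It is simply connected, because each of its columns is an interval, apart from the dent in the first column, which opens to the west.

\begin{Lemma}\label{lem_bars}
Bars $B_1,\dots,B_n$ admit a bar tiling if and only if $P(B_1),\dots,P(B_n),T$ admit a tiling.
\end{Lemma}

\begin{proof}
The polyominoes of a bar tiling use every core of the standard tiling once and every tooth at most once. Copies of $T$ supply the unused teeth. Conversely, given a tiling, cut each copy of $P(B_i)$ into its cores and teeth. By Lemma \ref{lem_rigid} we may assume that the result is the standard tiling. Each such copy is then $P(B)$ for a translate $B$ of $B_i$. As every core lies in exactly one of these copies and every tooth in at most one, the bars $B$ form a bar tiling.
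\end{proof}

\subsection{The Set of Four Polyominoes}

A \textit{label} is a triple $(w,s,t)\in W\times\{0,1\}\times\{0,1\}$. We call $s$ its \textit{column parity} and $t$ its \textit{row parity}. For a label $a=(w,s,t)$ we write
\begin{itemize}
\item $a\rightarrow b$ if $b=(w',1-s,t)$ and the east color of $w$ is the west color of $w'$;
\item $a\uparrow c$ if $c=(w',s,1-t)$ and the north color of $w$ is the south color of $w'$.
\end{itemize}
Identify the labels, in any order, with the numbers $10,10^2,\dots,10^{4|W|}$, and let $M$ be the largest label. For $t\in\{0,1\}$ put
$$H_t=\{b-a : a\rightarrow b,\ a\text{ has row parity }t\},\qquad V_t=\{c-a : a\uparrow c,\ a\text{ has row parity }t\}.$$
All members of these sets are even and have absolute value less than $M$. Put $K_0=5M$ and $K_1=10M$.

We use three bars. The \textit{spacer} $S$ is a single cell, marked on the top and on the bottom. For $t\in\{0,1\}$, the \textit{slider} $B_t$ of \textit{type} $t$ has cells numbered $-15M,\dots,15M$ from left to right (Figure \ref{fig_sliders}).
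\begin{itemize}
\item On the bottom, exactly four cells are marked: the two end cells, the \textit{left key} $-15M+K_t$ and the \textit{right key} $15M-K_t$.
\item On the top, every cell is marked except for the \textit{window} $[-2M,2M]$, the \textit{right holes} $K_t+M+h$ with $h\in H_t$, and the \textit{left holes} $-K_{1-t}-M+v$ with $v\in V_t$.
\end{itemize}
The right holes lie in $[5M,12M]$ and the left holes in $[-12M,-5M]$. All holes have even numbers, so both neighbors of a hole are marked on the top.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.35]
\foreach \t/\y/\kk/\lh/\rh in {0/5/10/-11/6,1/0/5/-6/11}
{
\draw [fill=gray!20] (-15,\y) rectangle (15,\y+1.4);
\draw [red,line width=2pt] (-15,\y+1.4)--(\lh-1,\y+1.4) (\lh+1,\y+1.4)--(-2,\y+1.4) (2,\y+1.4)--(\rh-1,\y+1.4) (\rh+1,\y+1.4)--(15,\y+1.4);
\draw [red,line width=2pt,dotted] (\lh-1,\y+1.4)--(\lh+1,\y+1.4) (\rh-1,\y+1.4)--(\rh+1,\y+1.4);
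\foreach \x in {-14.8,-\kk,\kk,14.8} {\draw [red,line width=2pt] (\x-0.2,\y)--(\x+0.2,\y);}
\node at (0,\y+0.7) {\small $B_{\t}$};
\node at (0,\y+2.2) {\small window};
\node at (\lh,\y+2.2) {\small left holes};
\node at (\rh,\y+2.2) {\small right holes};
\node at (-\kk,\y-0.8) {\small key};
\node at (\kk,\y-0.8) {\small key};
}
\end{tikzpicture}
\end{center}
\caption{The two sliders, with marked sides in red.}\label{fig_sliders}
\end{figure}

The four polyominoes are $P(B_0)$, $P(B_1)$, $P(S)$ and $T$. The last two do not depend on $W$.

\subsection{Tiling Pattern and Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We show that $B_0,B_1,S$ admit a bar tiling if and only if $W$ admits a Wang tiling. In the first four steps a bar tiling is given, and $x(X)$ denotes the column of the middle cell of a slider $X$.

\begin{itemize}
\item (\textbf{Every end cell rests on a window.}) An end cell of any bar, including a spacer, is next to an end cell of another bar in the same row. Both are marked on the bottom, so the two cells beneath them are unmarked on the top. These two cells are adjacent, so neither is a hole, and they belong to a window. In particular, the tiling contains a slider.

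\item (\textbf{Every slider carries two sliders.}) Let $X$ be a slider of type $t$. Its right end is marked on the top, so the cell above it is not a spacer and belongs to a slider $RX$ (Figure \ref{fig_pattern}). All sliders have the same length, so the left end of $RX$ lies above some cell $e$ of $X$, and $|e|\leq 2M$ by the first step. If $RX$ has type $r$, its left key lies above the cell $e+K_r\in[3M,12M]$ of $X$. This cell must be a right hole, so
$$e+K_r=K_t+M+h\quad\text{for some }h\in H_t.$$
Then $|K_r-K_t|<4M$, whence $r=t$ and $e=M+h$. Thus
\begin{equation}\label{eq_R}
RX\text{ has type }t,\qquad x(RX)-x(X)\in 16M+H_t.
\end{equation}
Likewise, the cell above the left end of $X$ belongs to a slider $LX$, of type $r$ say, whose right end lies above a cell $e$ of the window of $X$. Its right key lies above a left hole, so $e-K_r=-K_{1-t}-M+v$ for some $v\in V_t$. As before $r=1-t$ and $e=-M+v$, that is,
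\begin{equation}\label{eq_L}
LX\text{ has type }1-t,\qquad x(LX)-x(X)\in -16M+V_t.
\end{equation}

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[xscale=0.17,yscale=0.6]
\draw [fill=blue!15] (-15,0) rectangle (15,1);
\draw [fill=blue!15] (1.5,1) rectangle (31.5,2);
\draw [fill=green!20] (-31.5,1) rectangle (-1.5,2);
\draw [fill=green!20] (-14.8,2) rectangle (15.2,3);
\foreach \x in {-1.5,-0.75,0,0.75} {\draw [fill=gray!30] (\x,1) rectangle (\x+0.75,2);}
\foreach \x/\y in {6.5/1,-11.5/1,-4.8/2,5.2/2} {\node [red] at (\x,\y) {$\bullet$};}
\node at (0,0.5) {$X$};
\node at (16.5,1.5) {$RX$};
\node at (-16.5,1.5) {$LX$};
\node at (0.2,2.55) {$RLX=LRX$};
\end{tikzpicture}
\end{center}
\caption{Four sliders around a gap filled with spacers. Colors show the types, and dots show the keys that test the four offsets.}\label{fig_pattern}
\end{figure}

\item (\textbf{The sliders form a grid.}) The left end of any slider $Y$ rests on the window of a unique slider $X$. Then $Y$ passes over the right end of $X$, so $X$ is the unique slider with $RX=Y$. Hence $R$ is a bijection on the set of sliders, and similarly so is $L$. By (\ref{eq_R}) and (\ref{eq_L}), both $x(RLX)$ and $x(LRX)$ are within $2M$ of $x(X)$. These two sliders are in the same row, so they overlap and must coincide. Thus $R$ and $L$ commute.

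Both types occur by (\ref{eq_L}). Fix a slider $X$ of type $0$, and let $X_{i,j}=R^iL^jX$ for $(i,j)\in\mathbb{Z}^2$. This slider has type $j\bmod 2$.

\item (\textbf{The offsets spell out a Wang tiling.}) Regard $\mathbb{Z}^2$ as a grid graph. We write a label at each end of each edge. For the edge from $(i,j)$ to $(i+1,j)$, relation (\ref{eq_R}) provides labels $a\rightarrow b$ with $x(X_{i+1,j})-x(X_{i,j})=16M+b-a$. For the edge from $(i,j)$ to $(i,j+1)$, relation (\ref{eq_L}) provides labels $a'\uparrow c'$ with $x(X_{i,j+1})-x(X_{i,j})=-16M+c'-a'$. In both cases the first label has row parity $j\bmod2$ and is written at $(i,j)$, and the second is written at the other end.

Consider the square of the graph with lower left corner $(i,j)$. Let its bottom, top, left and right edges carry $a\rightarrow b$, $c\rightarrow d$, $a'\uparrow c'$ and $b'\uparrow d'$. Computing $x(X_{i+1,j+1})-x(X_{i,j})$ along the two routes gives $(b-a)+(d'-b')=(c'-a')+(d-c)$, or
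\begin{equation}\label{eq_sum}
a'+b+c+d'=a+b'+c'+d.
\end{equation}
No carry occurs when four powers of ten are added, so the two sides have the same terms, counted with multiplicity. Sorting the terms by row parity gives $\{a',b\}=\{a,b'\}$ and $\{c,d'\}=\{c',d\}$. The column parities show that $a\neq b$ and $c\neq d$. Hence $a=a'$, $b=b'$, $c=c'$ and $d=d'$.

So any two perpendicular edges at a vertex give it the same label, and therefore all four edges do. These vertex labels satisfy $\rightarrow$ along the rows and $\uparrow$ along the columns, so their first components form a Wang tiling.

\item (\textbf{A Wang tiling gives a bar tiling.}) Conversely, let $(w_{i,j})$ be a Wang tiling, and let $a_{i,j}$ be the label $(w_{i,j},\,i\bmod2,\,j\bmod2)$. Place a slider $X_{i,j}$ of type $t=j\bmod 2$ in row $i+j$, with
$$x(X_{i,j})=16M(i-j)+a_{i,j}.$$
Put $h=a_{i+1,j}-a_{i,j}\in H_t$ and $v=a_{i,j+1}-a_{i,j}\in V_t$. The sliders $X_{i,j+1}$ and $X_{i+1,j}$ are consecutive in their row. The right end of the former and the left end of the latter lie above the cells $-M+v$ and $M+h$ of $X_{i,j}$, and
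$$-2M<-M+v<0<M+h<2M.$$
So the sliders are disjoint, and we fill the gaps between them with spacers. These two ends and the spacers between them rest on the window of $X_{i,j}$. The right key of $X_{i,j+1}$ and the left key of $X_{i+1,j}$ rest on the cells $-K_{1-t}-M+v$ and $K_t+M+h$ of $X_{i,j}$, which are holes. As $(i,j)$ varies, this accounts for every bottom mark, so we have a bar tiling.
\end{itemize}

By Lemma \ref{lem_bars}, our four polyominoes tile the plane if and only if $W$ admits a Wang tiling. They are computable from $W$, so Theorem \ref{thm_berger} settles the case $k=4$. For $k>4$, add the $k-4$ bars of lengths $2,\dots,k-3$ with all top and bottom sides marked. Each of them is a row of spacers, so the existence of a bar tiling is unaffected. Lemma \ref{lem_bars} now yields $k$ distinct simply connected polyominoes with the same property.
\end{proof}

Corollary \ref{cor_main} follows by Wang's classical argument \cite{wang61}. By compactness, a set of polyominoes with no tiling already fails to cover some finite square without overlaps. By the pigeonhole principle, a set that has a tiling with a nonzero period also has a tiling with two independent periods. Each of these situations can be confirmed by a finite search. If every set of $k$ polyominoes were in one of them, running the two searches in parallel would decide Problem \ref{pro_main}.

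\medskip
\noindent\textbf{Remark 1.} We used only that the labels are positive even numbers and that a sum of four of them determines its terms. Bose and Chowla \cite{bc62} construct $n$ positive integers of size $O(n^4)$ with the latter property. Doubling these numbers and using them as labels gives polyominoes of area $O(|W|^4)$.

\section{Conclusion}\label{sec_conclu}

Two sliders, a spacer and a tooth are enough to simulate any set of Wang tiles. This gives the theorem of Yang and Zhang, together with the best bound we know of for connected tiles. To our knowledge, two cases of Problem \ref{pro_main} are unsettled.

\begin{Problem}[Two or Three Polyominoes]
Is translational tiling of the plane decidable for sets of $2$, or of $3$, connected polyominoes?
\end{Problem}

One cannot reach $k=3$ just by merging the two sliders. If a single slider permitted offsets $16M+h$ and $-16M+v$, then the positions $16M(i-j)+ih+jv$ would give a periodic tiling. The two types exclude exactly this solution of (\ref{eq_sum}), in which opposite edges carry equal offsets. A construction with one slider would have to exclude it in another way.

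\begin{thebibliography}{99}

\bibitem{ags92} R. Ammann, B. Gr\"unbaum, G. C. Shephard, Aperiodic tiles, \textit{Discrete \& Computational Geometry} \textbf{8} (1992), 1--25.

\bibitem{bn91} D. Beauquier, M. Nivat, On translating one polyomino to tile the plane, \textit{Discrete \& Computational Geometry} \textbf{6} (1991), 575--592.

\bibitem{b66} R. Berger, The undecidability of the domino problem, \textit{Memoirs of the American Mathematical Society} \textbf{66} (1966), 1--72.

\bibitem{bc62} R. C. Bose, S. Chowla, Theorems in the additive theory of numbers, \textit{Commentarii Mathematici Helvetici} \textbf{37} (1962/63), 141--147.

\bibitem{dl25} E. D. Demaine, S. Langerman, Tiling with three polygons is undecidable, in: \textit{SoCG 2025}, LIPIcs \textbf{332}, Article 39.

\bibitem{dl26} E. D. Demaine, S. Langerman, Tiling 3D space by (translates of) a single polycube is undecidable, arXiv:2610.12392.

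\bibitem{g70} S. W. Golomb, Tiling with sets of polyominoes, \textit{Journal of Combinatorial Theory} \textbf{9} (1970), 60--71.

\bibitem{jr12} E. Jeandel, N. Rolin, Fixed parameter undecidability for Wang tilesets, arXiv:1208.2769.

\bibitem{k25} Y. Kim, Undecidability of tiling the plane with a set of 5 polyominoes, arXiv:2508.10067.

\bibitem{tromino} MIT--ULB CompGeom Group, Undecidability of tiling with a tromino, preprint, 2025.

\bibitem{o09} N. Ollinger, Tiling the plane with a fixed number of polyominoes, in: \textit{LATA 2009}, Lecture Notes in Computer Science \textbf{5457}, 638--647.

\bibitem{s25} J. Stade, Two tiling is undecidable, arXiv:2506.11628.

\bibitem{wang61} H. Wang, Proving theorems by pattern recognition II, \textit{Bell System Technical Journal} \textbf{40} (1961), 1--41.

\bibitem{wl84} H. A. G. Wijshoff, J. van Leeuwen, Arbitrary versus periodic storage schemes and tessellations of the plane using one type of polyomino, \textit{Information and Control} \textbf{62} (1984), 1--25.

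\bibitem{yz7} C. Yang, Z. Zhang, Translational aperiodic sets of 7 polyominoes, arXiv:2412.17382.

\bibitem{yz4} C. Yang, Z. Zhang, Undecidability of translational tiling of the plane with four tiles, arXiv:2506.19295.

\end{thebibliography}

\end{document}
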